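\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=magenta]{hyperref}

\newcommand{\opt}{\mathsf{opt}}
\newcommand{\cred}{\mathsf{cr}}
\newcommand{\cyc}{\mathsf{cyc}}
\newcommand{\wt}[1]{\|#1\|}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\title{Matching Augmentation via Penalized $2$-Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The matching augmentation problem (MAP) asks for a cheapest $2$-edge-connected spanning subgraph of a graph in which the edges of a matching are free and every other edge costs one. Garg, Hommelsheim, and Megow gave a $13/8$-approximation for it. We give a short, self-contained proof of their theorem, which in fact yields every fixed ratio above $1.62$. The main idea is to penalize certain edges when computing the initial $2$-matching. An optimal solution contains only few of these edges, and their penalties pay for the short cycles that are hardest to connect to the rest of the graph. The only external tool is a weighted matching algorithm.
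\end{abstract}

\section{Introduction}

An instance of the \texttt{Matching Augmentation Problem (MAP)} is a $2$-edge-connected multigraph $G$ with edge weights in $\{0,1\}$ whose zero-edges form a matching $M$. The goal is a $2$-edge-connected spanning subgraph ($2$-ECSS) of minimum weight.

Cheriyan, Dippel, Grandoni, Khan, and Narayan~\cite{CDGKN} gave a $\frac74$-approximation for \texttt{MAP}, and Cheriyan, Cummings, Dippel, and Zhu~\cite{CCDZ} lowered the ratio to $\frac53$. The best established ratio is $\frac{13}{8}$, due to Garg, Hommelsheim, and Megow~\cite{GHM}. All three algorithms repair a minimum $2$-edge-cover, and their analyses are long. A much simpler algorithm, a depth-first search guided by the Cut LP, is due to Bamas, Drygala, and Svensson~\cite{BDS}. Its best known guarantee is $\frac{59}{33}\approx1.788$, proved by Alimi and M\"omke~\cite{AM}.

\medskip\noindent\textbf{Our result.}
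We give a short proof of the main theorem of~\cite{GHM}. The ratio that comes out of it is slightly smaller.

\begin{theorem}\label{thm:main}
For every fixed $\alpha>1.62$, \texttt{MAP} has a deterministic polynomial-time $\alpha$-approximation algorithm. In particular, it has a $\frac{13}{8}$-approximation algorithm.
\end{theorem}

The proof consists of four reduction rules, one weighted matching computation, and two greedy phases. It assumes no lemma from earlier work on \texttt{MAP}.

\medskip\noindent\textbf{Further related work.}
If the zero-edges may form any forest, we obtain \texttt{Forest Augmentation}. Grandoni, Jabal Ameli, and Traub~\cite{GJT} were the first to beat the factor $2$ for that problem, and Hommelsheim~\cite{Hom} improved their ratio to $1.9955$. If there are no zero-edges, we obtain the unweighted $2$-ECSS problem, where the ratio is now slightly below $\frac54$~\cite{BGG,HLL}.

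\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:overview} fixes notation, outlines the proof, and says which ideas are borrowed. Section~\ref{sec:pre} reduces \texttt{MAP} to structured graphs, and Section~\ref{sec:alg} gives the algorithm for these graphs. Section~\ref{sec:proof} derives Theorem~\ref{thm:main}, and Section~\ref{sec:conclusion} concludes. Appendices~\ref{app:pre}--\ref{app:glue} prove the lemmas on preprocessing, bridge covering, and gluing.

\section{Technical overview}\label{sec:overview}

\subsection{Preliminaries}

Instances have at least two vertices and no loops, and contraction discards loops. We write $\wt{F}$ for the number of unit-edges of $F$. A \emph{solution} is a $2$-ECSS, and $\opt(G)$ is the least weight of one. We assume that solutions contain $M$, which costs nothing. The two ends of a zero-edge are \emph{matched} and are \emph{mates} of each other. We use three standard facts.

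\begin{fact}[{see \cite[Chapter~33]{Sch}}]\label{fact:matching}
Given a graph with edge profits and integer vertex bounds $d(v)$, one can find in polynomial time a most profitable edge set that has at most $d(v)$ edges at each vertex $v$.
\end{fact}

\begin{fact}\label{fact:lift}
Let $T$ be a connected subgraph of an instance $G$, and let $\mu(T)$ be $\wt T$ plus the number of bridges of $T$. Every $2$-ECSS $S$ of $G/V(T)$ extends to a solution of $G$ of weight at most $\wt S+\mu(T)$.
\end{fact}

\begin{proof}
A cut that does not split $V(T)$ contains two edges of $S$. A cut that splits it contains a bridge of $T$ or two edges of $T$. So $S\cup T$ is connected, and each of its bridges is a bridge of $T$. For each bridge, add another edge of $G$ across the same cut.
\end{proof}

\begin{fact}\label{fact:parallel}
Let $e$ be a unit-edge parallel to an edge $e'$, and let $G-e$ be $2$-edge-connected. Every solution of $G$ can be turned into a solution of $G-e$ of no larger weight.
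\end{fact}

\begin{proof}
Suppose the solution contains $e$. If it misses $e'$, exchange the two edges. Otherwise delete $e$. Only $e'$ can become a bridge, and one edge of $G-e$ repairs this.
\end{proof}

\subsection{Algorithmic template and the previous $\frac{13}{8}$-approximation}

The algorithms of~\cite{CDGKN,CCDZ,GHM} follow one template. They remove certain small separators and subgraphs, compute a cheapest subgraph of minimum degree two, and distribute credits on it. The credits first pay for covering bridges and then for gluing the components together.

The difficult components are the cycles with two unit-edges. They have too little credit to be glued on directly. One has to route a new cycle through them in such a way that one of their unit-edges can be deleted, and this is not always possible.

The proof in~\cite{GHM} excludes fifteen types of configurations and merges components until none of several patterns is left. It then runs two algorithms. One contracts all remaining short cycles at once and recurses, and the other is the gluing algorithm of~\cite{CCDZ}. A detailed charging argument shows that if the first is not good enough, the optimum is large enough for the second.

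\subsection{Highlights of our approach}

\paragraph{Penalties.}
Let $k=|V(G)|-|M|$, a trivial lower bound on $\opt$. A cycle with two unit-edges resists gluing when one of its vertices has no neighbor outside it. We mark an edge in each such cycle. An optimal solution contains at most $\opt-k+1$ marked edges, so we can afford to penalize them in the initial matching computation. Every resistant cycle that is chosen anyway then carries its penalty as extra credit. This replaces the simultaneous contractions, the second gluing algorithm, and the charging argument of~\cite{GHM}.

\paragraph{One rule for separators.}
On structured graphs we get the ratio $1.62$, which is strictly below the target. This leaves an additive slack of three edges on large instances. With that slack, a single rule splits the graph at all the separators that we need, except for one small case.

\paragraph{Borrowed ideas.}
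The template, the ears used in bridge covering, and the deletion of unit-edges during gluing come from~\cite{CDGKN,CCDZ,GHM}, as does the use of additive slack in the recursion. Rule~(R3) below contracts a contractible cycle in the sense of~\cite{HVV,GHM}, and Rule~(R4) is a form of the pseudo-edge reduction of~\cite{GHM}. Starting from paths whose ends hold credit follows~\cite{GJT,Hom}. Our marked edges resemble the \emph{expensive links} of Hommelsheim~\cite{Hom}, which are defined by a similar neighborhood condition. The edge exchange in Appendix~\ref{app:bridge} is a rotation in the style of P\'osa~\cite{Posa}.

\subsection{Important definitions}

\begin{definition}[nodes, demand]
A \textbf{node} is an unmatched vertex or a pair of mates, so there are $k$ nodes. The \textbf{demand} $d(v)$ is $1$ if $v$ is matched and $2$ otherwise. For a vertex set or subgraph $Z$, we write $d(Z)$ for its total demand.
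\end{definition}

Every node has demand $2$, and every solution has at least $d(v)$ unit-edges at $v$. Hence $\opt(G)\ge k$, and a solution of weight $k$ is a Hamiltonian cycle.

\begin{definition}[rings, ports, passages]
A \textbf{ring} is a cycle that contains the zero-edge of each of its matched vertices. A \textbf{$j$-ring} is a ring with $j$ nodes, and hence with $j$ unit-edges. A \textbf{port} of a ring $C$ is a vertex of $C$ with a neighbor outside $C$. A \textbf{passage} of $C$ is a path between two ports that has vertex set $V(C)$ and contains the zero-edges of $C$. A $2$-ring is \textbf{open} if all its vertices are ports.
\end{definition}

A passage has one unit-edge fewer than its ring. In an open ring every vertex is an end of some passage: delete a unit-edge of the ring at that vertex.

\begin{definition}[sides]
Let $X\subseteq V(G)$, let $A$ be the vertex set of a component of $G-X$, and let $\bar A=V(G)\setminus(X\cup A)$ be nonempty. The two \textbf{sides} are $G_A=G[X\cup A]/X$ and $G_{\bar A}=G[X\cup\bar A]/X$.
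\end{definition}

A subgraph of $G/X$ is a $2$-ECSS exactly when its parts in both sides are. If at most one zero-edge leaves $X$, then both sides are \texttt{MAP} instances, and $\opt(G_A)+\opt(G_{\bar A})\le\opt(G)$.

It suffices to prove Theorem~\ref{thm:main} for $1.62<\alpha\le\frac{13}{8}$. We fix such an $\alpha$ and put
\[
N=\Big\lceil\frac{3}{\alpha-1.62}\Big\rceil\ge600,\qquad f(t)=\max\{t,\ \alpha t-3\}.
\]
Note that $f(t)=\alpha t-3$ for $t\ge5$. We will find a solution of weight at most $f(\opt(G))$.

\subsection{Algorithm overview}

\begin{itemize}
\item[] Step 1: Reduce to structured graphs (Section~\ref{sec:pre}).
\item[] Step 2: Cover the vertices by paths and rings, with a penalty on marked edges (Section~\ref{sec:cover}).
\item[] Step 3: Remove all bridges (Section~\ref{sec:bridge}).
\item[] Step 4: Glue the components together (Section~\ref{sec:glue}).
\end{itemize}

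\section{Preprocessing}\label{sec:pre}

An instance with fewer than $N$ nodes has a bounded number of vertices, and we solve it exactly. To any other instance we apply the first of the following rules that fits, and recurse.

\begin{itemize}
\item[(R1)] Let $T$ be a connected subgraph with $\mu(T)\le3$ such that at most one zero-edge leaves $X=V(T)$. If $G-X$ has a component $A$ with $\bar A\ne\emptyset$ and
\[
\mu(T)\le0.62\cdot\min\{\opt(G_A),\opt(G_{\bar A})\},
\]
solve $G_A$ and $G_{\bar A}$ separately.
\item[(R2)] If two edges are parallel, delete one of them that has unit weight.
\item[(R3)] If a $2$-ring or a $3$-ring has no passage, contract it.
\item[(R4)] Let $C$ be a $2$-ring, and let $A$ be a component of $G-V(C)$ with two nodes and $\opt(G_A)=3$. The solutions of $G_A$ of weight $3$ are Hamiltonian cycles. In $G$ they become paths or cycles that run from $C$ through $A$ back to $C$, and we call these \emph{routes}. Delete $A$, and add a new unit-edge between any two distinct vertices that are the ends of a route.
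\end{itemize}

\begin{definition}[structured]
An instance is \textbf{structured} if it has at least $N$ nodes and none of the rules applies.
\end{definition}

The next two lemmas are proved in Appendix~\ref{app:pre}.

\begin{lemma}\label{lem:reduce}
Suppose that a solution of weight at most $f(\opt(G))$ can be found in polynomial time for every structured $G$. Then the same holds for every instance $G$.
\end{lemma}

\begin{lemma}\label{lem:structure}
A structured graph $G$ has the following properties.
\begin{itemize}
\item[(a)] $G$ is simple, and it stays connected when one vertex or one node is deleted.
\item[(b)] Every $2$-ring and every $3$-ring has a passage.
\item[(c)] Let $X$ be the vertex set of a path with at most two edges, exactly one of them a unit-edge, and let at most one zero-edge leave $X$. Then $\min\{d(A),d(\bar A)\}\le7$ for every component $A$ of $G-X$.
\item[(d)] Let $C$ be a $j$-ring with $j\in\{2,3\}$ such that $G-V(C)$ is disconnected. Then $G-V(C)$ has a component $A$ such that either $A$ is a single node and $\opt(G_A)=2$, or $j=3$ and $\opt(G_A)\le4$.
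\end{itemize}
\end{lemma}

\section{Algorithm for structured graphs}\label{sec:alg}

Throughout this section, $G=(V,E)$ is structured and $\opt=\opt(G)$.

\begin{theorem}\label{thm:structured}
A solution of $G$ of weight at most $1.62\cdot\opt$ can be found in polynomial time.
\end{theorem}

\subsection{Computing a penalized cover}\label{sec:cover}

A pair of nodes $\{Y,Y'\}$ \emph{traps} a matched vertex $u\in Y$ if all neighbors of $u$ lie in $Y\cup Y'$. For each unordered pair that traps some vertex, choose one such vertex, say $u\in Y$. \emph{Mark} all edges between the mate $u'$ of $u$ and $Y'$. We say that these edges are marked \emph{at} $u'$.

A \emph{cover} is a set $J$ of unit-edges with $\deg_J(v)\le d(v)$ for all $v$. The components of $(V,M\cup J)$ are rings and paths, where a single vertex counts as a path. A path has one more node than it has unit-edges, so the number of paths is $p(J)=k-|J|$. Let $m(J)$ be the number of marked edges in $J$.

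We fix a cover $J$ that minimizes $134\,p(J)+28\,m(J)$. Fact~\ref{fact:matching} finds one, with profit $106$ on marked edges and $134$ on the other unit-edges. The following lemma is the only place where we compare $J$ with an optimal solution.

\begin{lemma}\label{lem:lower}
$134\,p(J)+28\,m(J)\le162\,(\opt-k)+28$.
\end{lemma}

\begin{proof}
Let $F$ be the set of unit-edges of an optimal solution. Consider a marked edge of $F$ between $Y$ and $Y'$, and let $u\in Y$ be the vertex chosen for this pair. Some edge of $F$ is incident with $u$. It leads to $Y'$, because $u$ is trapped and $G$ is simple, and it is not marked. So the unmarked edges of $F$ still connect all $k$ nodes. Hence $F$ has at most $\opt-k+1$ marked edges.

Next, the numbers $\deg_F(v)-d(v)$ are nonnegative and add up to $2(\opt-k)$. Delete edges of $F$ at vertices whose degree exceeds their demand until none is left. This takes at most $2(\opt-k)$ deletions and gives a cover $J'\subseteq F$. It satisfies $p(J')\le\opt-k$ and $m(J')\le\opt-k+1$, and $J$ is at least as good as $J'$.
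\end{proof}

\subsection{Credits}\label{sec:credits}

We measure credit in hundredths of an edge. Let $m(v)$ count the edges of $J$ that are marked at $v$, and give $v$ the \emph{budget}
\[
b(v)=31\,d(v)+67\,\big(d(v)-\deg_J(v)\big)+28\,m(v).
\]
Thus every node has $62$, every path of the cover has a further $134$, and every marked edge of $J$ brings $28$. By Lemma~\ref{lem:lower},
\begin{equation}\label{eq:budget}
b(V)=62k+134\,p(J)+28\,m(J)\le162\,\opt-100k+28.
\end{equation}

We make two adjustments. First, if a path of $(V,M\cup J)$ is a single zero-edge, we add a temporary unit-edge parallel to it, which turns it into a $1$-ring. Its zero-edge is a passage, because $G$ is simple and has minimum degree at least two. Call the resulting spanning subgraph $H_0$.

Second, a matched end of a path of $H_0$ is called a \emph{tip}. Each tip takes $2$ from the budget of its mate, which raises its own budget from $98$ to $100$.

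The inner vertices of the paths of $H_0$ are called \emph{plain}, and the rings of $H_0$ with at most three nodes are called \emph{light}.

\begin{definition}[atoms, credit]
The \textbf{atoms} of a spanning subgraph $H\supseteq M$ are the components that remain when the bridges of $H$ are deleted. The \textbf{credit} of an atom $Z$ is
\[
\cred(Z)=b(V(Z))-100\,\cyc(Z),\qquad\text{where}\quad\cyc(Z)=|E(Z)|-|V(Z)|+1.
\]
\end{definition}

If $Z$ is a union of $n$ nodes, then $\cyc(Z)=\wt Z-n+1$. If several atoms are joined along one cycle, the new atom has their total credit minus $100$.

The atoms of $H_0$ have at least the following credits.
\begin{center}
\begin{tabular}{lr@{\qquad\qquad}lr}
\hline
plain, mate of a tip & $29$ & $1$-ring & $96$\\
other plain vertex $v$ & $31\,d(v)$ & open $2$-ring & $24$\\
tip & $100$ & other $2$-ring & $52$\\
unmatched end of a path & $129$ & $3$-ring & $86$\\
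 & & longer ring & $148$\\
\hline
\end{tabular}
\end{center}
Only the entry $52=2\cdot62+28-100$ needs an argument. Such a ring has a vertex that is not a port. This vertex is matched, because an unmatched vertex of a $2$-ring is an end of every passage, and a passage exists by Lemma~\ref{lem:structure}(b). So the two nodes of the ring trap a vertex. The unit-edge of the ring at the mate of the chosen trapped vertex is marked.

\subsection{Bridge covering}\label{sec:bridge}

Atoms of small demand need a reserve. Let
\[
s(t)=18\ \text{ for }t\le4,\qquad s(t)=9\ \text{ for }5\le t\le7,\qquad s(t)=0\ \text{ for }t\ge8.
\]

\begin{definition}[heavy, regular]
An atom $Z$ is \textbf{heavy} if $d(Z)\ge2$ and $\cred(Z)\ge100+s(d(Z))$. A spanning subgraph $H\supseteq M$ is \textbf{regular} if each of its atoms is heavy, or is a plain vertex, a tip, or a light ring with the same incident edges as in $H_0$.
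\end{definition}

By the table, $H_0$ is regular, and every atom of a regular subgraph has credit at least $24$. Appendix~\ref{app:bridge} proves the next lemma.

\begin{lemma}\label{lem:bridge}
Given a regular subgraph with a bridge, we can find in polynomial time a regular subgraph with fewer atoms.
\end{lemma}

\subsection{Gluing}\label{sec:glue}

In a regular subgraph without bridges, each component is heavy or is a light ring. We can run a new cycle through a passage of a light ring at no cost, because the deleted unit-edge pays for the cycle. The penalty is chosen so that a ring that is not open, together with any two other components, holds $52+24+24=100$ credits. Appendix~\ref{app:glue} turns this into a proof of the following lemma.

\begin{lemma}\label{lem:glue}
Given a regular subgraph without bridges, we can find in polynomial time a $2$-edge-connected spanning subgraph $H\supseteq M$, possibly with temporary edges, such that $\cred(H)\ge24$.
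\end{lemma}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:structured}]
Start from $H_0$, apply Lemma~\ref{lem:bridge} until no bridge remains, and then apply Lemma~\ref{lem:glue}. By~\eqref{eq:budget}, the resulting subgraph $H$ satisfies
\[
\wt H=k-1+\frac{b(V)-\cred(H)}{100}\le k-1+\frac{162\,\opt-100k+4}{100}<1.62\cdot\opt.
\]
Finally, remove the temporary edges one at a time by Fact~\ref{fact:parallel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A structured graph has $\opt\ge N$, so $1.62\cdot\opt\le\alpha\cdot\opt-3$. By Theorem~\ref{thm:structured} and Lemma~\ref{lem:reduce}, we can therefore find for every instance a solution of weight at most $f(\opt)\le\alpha\cdot\opt$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The amount $\opt-k$ bounds both the number of paths in a cover and, up to one, the number of marked edges in it. Sharing its value between these two uses lets one matching computation do the work of the final stage of~\cite{GHM}.

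The same sharing limits the ratio. A smaller penalty would break the equation $52+24+24=100$ in the gluing step, and a larger one takes credit away from the tips. We chose round numbers and did not optimize them. We also did not optimize the running time: for $\alpha=\frac{13}{8}$, instances with fewer than $600$ nodes are solved by exhaustive search. It would be interesting to know whether penalties on longer cycles lead to the ratio $\frac32$.

\appendix

\section{Preprocessing (proofs of Lemmas~\ref{lem:reduce} and~\ref{lem:structure})}\label{app:pre}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
We use induction on the number of vertices and then on the number of edges. Small instances and structured instances need no argument. So let $G$ have at least $N$ nodes, and let a rule apply.

\medskip\noindent\emph{Rule (R1).}
The subgraph $T$ has at most three unit-edges and hence at most eight vertices. So one side has at least five nodes. Let $t'\ge5$ be its optimum, and let $t$ be the optimum of the other side. From $\mu(T)\le\min\{3,\,0.62\,t\}$ we get $f(t)+\mu(T)\le\alpha t$. By Fact~\ref{fact:lift}, the two recursive solutions combine into a solution of weight at most
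\[
f(t)+\mu(T)+f(t')\le\alpha t+\alpha t'-3\le f(\opt(G)).
\]

\noindent\emph{Rule (R2).}
Rule (R1) applies to any cut vertex, with $\mu(T)=0$, so $G$ has none. Hence deleting a parallel edge keeps $G$ $2$-edge-connected. By Fact~\ref{fact:parallel}, the optimum does not change.

\medskip
From now on $G$ is simple. Rules (R3) and (R4) each produce an instance $G'$ with at least five nodes. We show that $\opt(G')\le\opt(G)-2$, and that every solution of $G'$ lifts to $G$ at an extra cost of at most $3$. This suffices, because $2\alpha\ge3$.

\medskip\noindent\emph{Rule (R3).}
Let $C$ be the ring. To lift a solution, add $C$. It remains to show that every solution of $G$ has two unit-edges inside $V(C)$. Suppose that some solution has at most one. If it has none, every vertex of $C$ is a port, and $C$ has a passage. So it has exactly one, say $e$. A vertex of $C$ that is not a port must then be a matched end of $e$.

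If $C$ is a $2$-ring, $e$ and the zero-edges of $C$ form a path on $V(C)$. Neither end of this path is a matched end of $e$, so it is a passage. If $C$ is a $3$-ring, at most two of its vertices are not ports, and each of them lies on only one unit-edge of $C$. So some unit-edge of $C$ joins two ports, and deleting it gives a passage. Both cases contradict the choice of $C$.

\medskip\noindent\emph{Rule (R4).}
The graph $G-A$ is $2$-edge-connected, because $C$ and $G_{\bar A}$ are. So $G'$ is an instance. An optimal solution of $G$ has at least three unit-edges that meet $A$. If it has exactly three, they lie on a route. Replace that route by its new edge, or delete it if it is a cycle. If it has at least four, delete $A$ and add $C$. Either way we obtain a solution of $G'$ and save at least two unit-edges.

Conversely, take a solution of $G'$. If it uses at least two new edges, replace all of them by $C$, which does not increase the weight. If it uses exactly one new edge, replace that edge by its route. If no route has been inserted, add any route. The extra cost is at most $3$.

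\medskip\noindent\emph{Running time.}
Each rule can be tested by enumerating subgraphs of bounded size. For (R1), note that a side with at least five nodes always satisfies the inequality, and that smaller sides can be solved exactly. The sum of $|V(G')|-1$ over all current instances $G'$ never grows, and each term is positive. Rule (R1) increases the number of instances, while (R3) and (R4) decrease the sum. So these three rules are used $O(|V(G)|)$ times. Only (R4) creates edges, at most six at a time, so (R2) is used $O(|E(G)|)$ times.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
(a) The graph is simple by (R2). If a vertex separates $G$, then (R1) applies with $\mu(T)=0$. If a pair of mates separates $G$, each side has at least two nodes, and (R1) applies to their zero-edge with $\mu(T)=1\le0.62\cdot2$.

(b) This is (R3).

(c) The path $T$ has $\mu(T)\le3$. If $d(A),d(\bar A)\ge8$, each side has total demand at least $9$ and hence at least five nodes. Then (R1) applies, because $3\le0.62\cdot5$.

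(d) Let $A$ be a component with the fewest nodes, say $n$. Then $\opt(G_{\bar A})\ge5$. Since $\mu(C)=j$ and (R1) does not apply, $0.62\cdot\opt(G_A)<j$. Thus $n+1\le\opt(G_A)\le j+1$, which settles the case $j=3$. If $j=2$, then (R4) excludes $n=2$, so $A$ is a single node. As $G$ is simple, each $v\in A$ has at least $d(v)$ edges to $C$, and so $\opt(G_A)=2$.
\end{proof}

\section{Bridge covering (proof of Lemma~\ref{lem:bridge})}\label{app:bridge}

Let $H$ be regular, and let $Q$ be a component of $H$ with a bridge. The atoms and bridges of $Q$ form a tree. Let $B$ be a leaf of this tree of minimum demand. It is a tip or is heavy.

Walk from $B$ along bridges through plain vertices $p_1,\dots,p_\ell$, where $\ell\ge0$, until the first atom $B^*$ that is not a plain vertex. This atom too is a tip or is heavy. Put
\[
X_i=\{p_1,\dots,p_i\},\qquad D_i=V(Q)\setminus\big(V(B)\cup X_i\big).
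\]

\paragraph{Ears.}
Take $G-E(H)$ and contract every component of $H$ other than $Q$. An \emph{ear} is a path in this graph that has two distinct ends in $Q$ and no inner vertex in $Q$. Every path of $G-E(Q)$ that meets $Q$ exactly in its two ends gives an ear with the same ends. Ears with prescribed ends can be found by graph search.

Adding an ear between different atoms closes one cycle of atoms. The cycle consists of the tree path between the two ends and at least one atom of each component that the ear visits. These atoms merge at a loss of $100$ credits, and all other atoms keep their incident edges. Each step below creates one new atom in this way, so it suffices to check that this atom is heavy.

\paragraph{Two sufficient conditions.}
Suppose that $B$, $X_i$, and possibly further atoms merge at a loss of $100$ credits. The new atom is heavy in each of the following situations.
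\begin{itemize}
\item[(i)] \emph{$B^*$ takes part, and $i=\ell$.} Both $B$ and $B^*$ have at least $100$ credits. If one of them is heavy, the new atom has at least its credit and at least its demand. If both are tips, $Q$ is a path of $H_0$ and not a single zero-edge. Then $\ell\ge1$, and the new credit is at least $129$.
\item[(ii)] \emph{$d(X_i)\ge4$.} Then $X_i$ has at least $4\cdot29=116$ credits. If $B$ is heavy, we are done. If $B$ is a tip, the new atom has credit at least $116$ and demand at least $5$.
\end{itemize}

If some ear from $B$ ends in $D_\ell$, add it and use~(i). So assume that none does. The bridge at $B$ is not a bridge of $G$, so some ear from $B$ ends in $X_\ell$. Let $r$ be the largest index such that an ear from $B$ ends at $p_r$. Then $X_r$ separates $B$ from $D_r$ in $G$.

If $d(X_r)\ge4$, add an ear from $B$ to $p_r$ and use~(ii). So assume $d(X_r)\le3$. By Lemma~\ref{lem:structure}(a), $X_r$ is neither a single vertex nor a node. Every matched plain vertex lies on one zero-edge and one unit-edge of $H$, so only two shapes remain:
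\begin{itemize}
\item the bridge at $B$ is a unit-edge, and $X_r$ is a node followed by one matched vertex; or
\item the bridge at $B$ is a zero-edge, and $X_r$ is $p_1$ followed by all or part of the node $Y$ that contains $p_2$.
\end{itemize}

\paragraph{Case 1: the bridge at $B$ is a zero-edge, and some ear from $B$ ends at $p_2$.}
Let $Y'=Y\cap X_\ell$, and define $i$ by $X_i=\{p_1\}\cup Y'$. Then $r\le i$, so no ear from $B$ ends in $D_i$.

The set $Y'$ is a vertex or a node, so $G-Y'$ is connected. Hence some ear joins $V(B)\cup\{p_1\}$ to $D_i$, and it must start at $p_1$. It visits no component that the ear from $B$ to $p_2$ visits, since otherwise we could combine the two into an ear from $B$ to $D_i$.

Add both ears and delete the unit-edge $p_1p_2$. This creates exactly one cycle of atoms. It runs from $p_1$ to $B$, along the first ear to $p_2$, along $Q$ into $D_i$, and along the second ear back to $p_1$. The cycle contains $B^*$ or $p_{i+1}$. If it does not contain $B^*$, then $i<\ell$, so $Y'=Y$ and $d(X_{i+1})\ge4$. Hence (i) or (ii) applies.

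\paragraph{Case 2: Case 1 does not apply.}
Now $X_r$ consists of one node and one more matched vertex. Neither vertex of a matched node in $X_r$ is the mate of a tip, so $X_r$ has at least $62+29=91$ credits. Add an ear from $B$ to $p_r$, choosing one that visits another component if there is one. The new atom has demand at least $d(B)+3$ and credit at least $\cred(B)-9$.

Suppose first that $B$ is heavy. The set $D_r$ contains another leaf of the tree, and its demand is at least $d(B)$. Since $X_r$ separates the two leaves, Lemma~\ref{lem:structure}(c) gives $d(B)\le7$. For $2\le t\le7$ we have $s(t+3)=s(t)-9$, so the new atom is heavy.

Suppose now that $B$ is a tip $p_0$. Its bridge is a zero-edge, and no ear from $p_0$ ends at $p_2$. So $r=3$ and $Y=\{p_2,p_3\}$. If our ear visits another component, the new atom has demand at least $5$ and credit at least $91+24=115$, so it is heavy.

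Otherwise $p_0$ has no neighbor outside $Q$. Indeed, $G-\{p_0,p_1\}$ is connected, so such a neighbor would give an ear from $p_0$ to $D_1$ through another component. That ear could only end at $p_3$, and we would have chosen it.

Thus the neighbors of $p_0$ are exactly $p_1$ and $p_3$, and $p_0p_1p_2p_3$ is a $2$-ring in which $p_0$ is not a port. This ring has a passage by Lemma~\ref{lem:structure}(b), and the only candidate is $p_1p_0p_3p_2$. So $p_1$ and $p_2$ are ports. The vertex $p_3$ is a port as well, because it is plain. Hence $p_0$ is the only vertex trapped by these two nodes, and the edge $p_1p_2\in J$ is marked at $p_1$. The new atom therefore has credit at least $91+28=119$, so it is heavy. \qed

\section{Gluing (proof of Lemma~\ref{lem:glue})}\label{app:glue}

Every component of the given subgraph is a single atom, with credit at least $24$. Add $76$ to the budget of one vertex, and from now on call its component \emph{rich}. The heavy components are also called rich, and the remaining ones are light rings. We maintain that every component is a light ring or is rich, that at least one is rich, and that every rich component is $2$-edge-connected with credit at least $100$.

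While there are at least two components, we replace several of them by one rich component. At the end we take back the $76$, which leaves a credit of at least $24$.

\paragraph{Merging through a passage.}
Let $C$ be a light component such that $G-V(C)$ is connected. Take a passage of $C$, and at each of its two ends take an edge that leaves $C$. Contract the other components, and join the far ends of these two edges by a path that avoids $C$. The path may be trivial. Add the two edges and the path, and replace $C$ by the passage.

The passage and the visited components now lie on one cycle, so together they form a $2$-edge-connected component. We have opened one cycle and closed another. Hence the credit of the new component is the \emph{sum} of the credits of the merged components.

\medskip
In each round we use the first of the following cases that applies.

\paragraph{Case 1: $G-V(C)$ is disconnected for some light component $C$.}
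By Lemma~\ref{lem:structure}(a), $C$ is a $j$-ring with $j\in\{2,3\}$. Take $A$ from Lemma~\ref{lem:structure}(d), and let $n$ be its number of nodes. The set $A$ is a union of current components, and also a union of components of $(V,M\cup J)$.

Replace everything on $V(C)\cup A$ by $C$ together with an optimal solution of $G_A$. The result $Z$ is $2$-edge-connected, and $\cyc(Z)=\opt(G_A)-n+1\ge2$. Its budget is at least $62(j+n)$, plus $134$ if $A$ contains a path of the cover. There are three possibilities.
\begin{itemize}
\item If $n=1$, then $A$ is a path of the cover and $\opt(G_A)=2$. So $\cred(Z)\ge186+134-200=120$.
\item If $n\ge2$ and $\opt(G_A)=n+1$, then $j=3$. So $\cred(Z)\ge310-200=110$.
\item Otherwise $j=3$, $n=2$, and $\opt(G_A)=4$. Then $A$ does not carry a $2$-ring, since a passage of that ring would give $\opt(G_A)=3$. So $A$ contains a path of the cover, and $\cred(Z)\ge310+134-300=144$.
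\end{itemize}
In the remaining cases, we can merge through any passage of any light component.

\paragraph{Case 2: some light component $C$ is not an open $2$-ring.}
Then $\cred(C)\ge52$. Merge through a passage of $C$ if this yields at least $100$ credits. If it does not, the merge involves only one other component $C'$, and $\cred(C')<48$. So $C'$ is an open $2$-ring, and both ends of the passage have edges to $C'$.

In that event, proceed as follows instead. The graph $G-V(C)$ is connected and is larger than $C'$, so some vertex of $C'$ has an edge to a third component. Since $C'$ is open, this vertex is an end of a passage of $C'$. Merge through that passage, using that edge. If $C$ did not take part, merge it now through its own passage and its two edges to $C'$. The result contains $C$, $C'$, and a third component, so its credit is at least $52+24+24=100$.

\paragraph{Case 3: there are light components, and all of them are open $2$-rings.}
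Since $G$ is connected, one of them has a vertex with an edge to a rich component. Merge through a passage that ends at this vertex, using this edge. The result has at least $100$ credits.

\paragraph{Case 4: all components are rich.}
Contracting the components leaves a $2$-edge-connected graph, so it contains a cycle. Add the edges of this cycle. At least two components merge, and the new credit is at least $200-100=100$.

\medskip
Each round takes polynomial time and reduces the number of components. \qed

\end{document}
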